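\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Gaussian Minkowski theorem for $C$-pseudo-cones]{A short proof of the Gaussian Minkowski theorem for $C$-pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Math Subject Classifications}: 52A20, 52A38}

\begin{abstract}
Shan, Hu and Xu solved the normalized Gaussian Minkowski problem for $C$-pseudo-cones for every nonzero finite measure. We give a short, self-contained proof of their theorem by writing pseudo-cones as epigraphs of uniformly Lipschitz functions. The argument also gives their existence theorem for the Gaussian log-Minkowski problem.
\end{abstract}

\maketitle

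\section{Introduction}

A Minkowski problem asks for a convex set with a prescribed geometric measure on its unit normals. For convex bodies, the standard variational method goes back to Minkowski and Aleksandrov; see \cite{SchBook}. Schneider \cite{Sch18,SchPC,SchW} carried this method over to unbounded convex sets inside a fixed cone.

Throughout, $C\subset\mathbb R^n$, $n\ge2$, is a pointed closed convex cone with interior points. We put
\[
C^\circ=\{u:\langle x,u\rangle\le0\text{ for all }x\in C\},\qquad
\Omega=S^{n-1}\cap\operatorname{int}C^\circ .
\]
A nonempty closed convex set $K$ is a \emph{$C$-pseudo-cone} if $o\notin K$, if $\lambda K\subset K$ for all $\lambda\ge1$, and if its recession cone $\operatorname{rec}K=\{z:K+z\subset K\}$ equals $C$. We write $\bar h_K=-h_K$ for the negative of its support function, $\nu_K$ for its outer unit normal, which is defined $\mathcal H^{n-1}$-almost everywhere on $\partial K$, and $\gamma^n$ for the standard Gaussian measure. The \emph{Gaussian surface area measure} of $K$ assigns to a Borel set $\eta\subset\Omega$ the number
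\[
S_{\gamma^n}(K,\eta)=(2\pi)^{-n/2}\int_{\nu_K^{-1}(\eta)}e^{-|x|^2/2}\,d\mathcal H^{n-1}(x).
\]
Our aim is a simpler proof of the main existence theorem of Shan--Hu--Xu \cite[Theorem 1.2]{SHX}.

\begin{theorem}\label{main}
For every nonzero finite Borel measure $\mu$ on $\Omega$, some $C$-pseudo-cone $K$ satisfies
\[
\mu=c\,S_{\gamma^n}(K,\cdot),\qquad c=\frac{\int_\Omega\bar h_K\,d\mu}{\gamma^n(K)}.
\]
\end{theorem}

The proof in \cite{SHX} has two stages. Compactly supported measures are treated first, by maximizing $\gamma^n(K)\int\bar h_K\,d\mu$. This stage uses Schneider's selection theorem, his lemma on derivatives of radial functions (modelled on Huang--Lutwak--Yang--Zhang \cite{HLYZ}), and a change of variables under the radial map. Then $\Omega$ is exhausted by compact sets, which calls for uniform estimates, weak continuity of $S_{\gamma^n}$, and lemmas on restricting a pseudo-cone to a compact set of normals. Schneider's approximation method is also used by Wang--Xiang \cite{WX}, who find solutions of small Gaussian covolume, and by Ai--Ye--Zhu \cite{AYZ} for the unweighted $L_p$ problem. An $L_p$ version of Theorem \ref{main} is due to Shan--Hu \cite{SH}.

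We slice along parallel lines instead of rays from the origin. In a direction interior to $C$, every $C$-pseudo-cone is the epigraph of a convex function on all of $\mathbb R^{n-1}$, with a Lipschitz constant independent of the pseudo-cone. Compactness is then the Arzel\`a--Ascoli theorem, surface area is the area of a graph, and the difference quotients in the first variation are bounded by a constant. Nothing degenerates near the boundary of $\Omega$, so a single maximization handles every $\mu$. None of the tools listed above is needed, and we use only textbook facts on convexity and integration.

A few more lines give \cite[Theorem 1.4]{SHX}, which concerns the \emph{Gaussian cone measure} $C_{\gamma^n}(K,\eta)=\int_\eta\bar h_K\,dS_{\gamma^n}(K,\cdot)$.

\begin{theorem}\label{log}
For every nonzero finite Borel measure $\mu$ on $\Omega$, some $C$-pseudo-cone $K$ satisfies $\mu=C_{\gamma^n}(K,\cdot)/\gamma^n(K)$.
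\end{theorem}

Several ideas come from earlier work. The two functionals that we maximize, and the tail estimate that bounds their maximizing sequences, are those of \cite{SHX}. Working with a convex function and perturbing its Legendre transform is familiar from moment measures; see Berman--Berndtsson \cite{BB} and Cordero-Erausquin--Klartag \cite{CK}. The pointwise limit \eqref{pointwise}, which we prove directly, is a form of the known rule for differentiating a Legendre transform \cite{BB,Rot}. First variations of weighted volumes of epigraphs were computed by Ulivelli \cite{Uli} and, for the Gaussian weight, by Li--Ye \cite{LY}, who solve a Minkowski problem for even measures with no cone constraint.

Among papers on pseudo-cones, the closest in method is Schneider's \cite{SchR}, which avoids exhaustion in the dual Minkowski problem with negative exponent. Theorem \ref{main} is not treated there, but the variational formula of \cite{SchR} is general enough to include the Gaussian volume. A proof along those lines would still rely on the selection theorem, on convergence of Wulff shapes, and on the radial change of variables.

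The uniqueness results of \cite{SHX} are not considered in this note.

\section{Preliminaries}

Let $\overline\Omega=S^{n-1}\cap C^\circ$, and let $\|\cdot\|$ be the supremum norm on this compact set. For a nonempty set $K\subset C$, the function
\[
\bar h_K(u)=\inf_{x\in K}\bigl(-\langle x,u\rangle\bigr),\qquad u\in\overline\Omega,
\]
is nonnegative and bounded. As an infimum of continuous functions, it is upper semicontinuous. The \emph{Wulff shape} of a bounded function $f:\overline\Omega\to\mathbb R$ is the closed convex set
\[
[f]=\{x\in\mathbb R^n:\langle x,u\rangle\le-f(u)\text{ for all }u\in\overline\Omega\}.
\]
It satisfies $[f]+C\subset[f]$.

Fix a unit vector $\mathfrak v\in\operatorname{int}C$ and set $a(u)=-\langle\mathfrak v,u\rangle$. There is a constant $a_0>0$ with $a_0\le a\le1$ on $\overline\Omega$. Writing $x=y+s\mathfrak v$ with $y\in\mathfrak v^\perp$ and solving the inequalities for $s$, we get
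\begin{equation}\label{graph}
[f]=\{y+s\mathfrak v:s\ge\varphi_f(y)\},\qquad
\varphi_f(y)=\sup_{u\in\overline\Omega}\frac{\langle y,u\rangle+f(u)}{a(u)}.
\end{equation}
The function $\varphi_f$ is finite and convex on $\mathfrak v^\perp$. For bounded $f,g$ and $y,z\in\mathfrak v^\perp$, comparing the suprema gives
\begin{equation}\label{lip}
|\varphi_f(y)-\varphi_g(z)|\le\frac{|y-z|+\|f-g\|}{a_0}.
\end{equation}
Let $\Psi(s)=(2\pi)^{-1/2}\int_s^\infty e^{-r^2/2}\,dr$. This function is decreasing, with $0<\Psi<1$ and $|\Psi'|\le1$. By Fubini's theorem,
\begin{equation}\label{vol}
\gamma^n([f])=\int_{\mathfrak v^\perp}\Psi(\varphi_f(y))\,d\gamma^{n-1}(y)>0.
\end{equation}

Denote by $\mathcal F$ the set of bounded Borel functions $f:\overline\Omega\to[0,\infty)$.

\begin{lemma}\label{wulff}
Let $f\in\mathcal F$ and $K=[f]$.
\begin{enumerate}
\item[(a)] We have $K\subset C$, $\bar h_K\in\mathcal F$, $\bar h_K\ge f$ and $[\bar h_K]=K$.
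\item[(b)] Every $x\in K$ satisfies $|x|\ge\|f\|$.
\item[(c)] If $f\not\equiv0$, then $K$ is a $C$-pseudo-cone, and $\bar h_K$ has a positive lower bound on each compact set $\omega\subset\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K$ is nonempty by \eqref{graph}, and $f\ge0$ gives $K\subset C^{\circ\circ}=C$. Hence $\bar h_K\in\mathcal F$. For $x\in K$ and $u\in\overline\Omega$, the definitions give
\[
f(u)\le\bar h_K(u)\le-\langle x,u\rangle\le|x|.
\]
Thus $K\subset[\bar h_K]\subset[f]=K$, and (a) and (b) follow.

If $f\not\equiv0$, then $o\notin K$ by (b). The inclusions $K+C\subset K\subset C$ show that $\operatorname{rec}K=C$, and that $\lambda x=x+(\lambda-1)x\in K$ for $x\in K$ and $\lambda\ge1$. Finally, $-\langle v,u\rangle$ has a positive lower bound $m$ for $(v,u)$ in the compact set $(C\cap S^{n-1})\times\omega$. By (b), $\bar h_K\ge m\|f\|$ on $\omega$.
\end{proof}

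\section{Gaussian surface area measure}

Let $f\in\mathcal F$, $f\not\equiv0$, and $K=[f]$. By \eqref{graph}, $\partial K$ is the graph of the Lipschitz convex function $\varphi_f$, which is differentiable at almost every $y$. For such $y$, the only outer unit normal of $K$ at $y+\varphi_f(y)\mathfrak v$ is
\[
\nu(y)=\frac{\nabla\varphi_f(y)-\mathfrak v}{\sqrt{1+|\nabla\varphi_f(y)|^2}},
\]
and it lies in $\overline\Omega$ because $K+C\subset K$. The area element of the graph is $\sqrt{1+|\nabla\varphi_f|^2}\,dy=dy/a(\nu(y))$. Therefore
\begin{equation}\label{area}
\int_\Omega g\,dS_{\gamma^n}(K,\cdot)
=-\int_{\mathfrak v^\perp}\frac{g(\nu(y))}{a(\nu(y))}\,\Psi'(\varphi_f(y))\,d\gamma^{n-1}(y)
\end{equation}
for every bounded Borel function $g$ on $\overline\Omega$ that vanishes outside $\Omega$. In particular, $S_{\gamma^n}(K,\cdot)$ is finite.

We can now prove the variational formula. Here $C_c(\Omega)$ denotes the continuous functions with compact support in $\Omega$, extended by zero to $\overline\Omega$.

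\begin{lemma}\label{var}
Let $f\in\mathcal F$ be upper semicontinuous, $f\not\equiv0$, and let $K=[f]$. For every $g\in C_c(\Omega)$,
\[
\lim_{t\to0^+}\frac{\gamma^n([f+tg])-\gamma^n(K)}{t}=-\int_\Omega g\,dS_{\gamma^n}(K,\cdot).
\]
\end{lemma}

\begin{proof}
Fix a point $y$ at which $\varphi_f$ is differentiable, and put $x=y+\varphi_f(y)\mathfrak v$ and $\nu=\nu(y)$. The function $\delta(u)=-\langle x,u\rangle-f(u)$ is nonnegative and lower semicontinuous on $\overline\Omega$. Since $\langle y,u\rangle+f(u)=\varphi_f(y)a(u)-\delta(u)$, formula \eqref{graph} becomes
\begin{equation}\label{diff}
\varphi_{f+tg}(y)-\varphi_f(y)=\sup_{u\in\overline\Omega}\frac{tg(u)-\delta(u)}{a(u)}.
\end{equation}
Taking $t=0$ shows that $\inf\delta=0$, so $\delta$ has a zero by compactness. Any zero of $\delta$ is an outer normal of $K$ at $x$. Hence $\delta$ vanishes at $\nu$ and nowhere else.

We claim that
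\begin{equation}\label{pointwise}
\lim_{t\to0^+}\frac{\varphi_{f+tg}(y)-\varphi_f(y)}{t}=\frac{g(\nu)}{a(\nu)}=:\ell .
\end{equation}
By \eqref{diff}, the quotient is the supremum of $q_t=(g-\delta/t)/a$, so it is at least $q_t(\nu)=\ell$. Let $\varepsilon>0$. The compact set $A=\{g/a\ge\ell+\varepsilon\}$ does not contain $\nu$, so $\delta$ has a positive lower bound on $A$. Thus $q_t\le\ell$ on $A$ for all small $t>0$. Outside $A$ we have $q_t\le g/a<\ell+\varepsilon$. This proves \eqref{pointwise}.

By \eqref{lip}, $|\Psi(\varphi_{f+tg})-\Psi(\varphi_f)|/t\le\|g\|/a_0$. Bounded convergence therefore lets us differentiate \eqref{vol} under the integral sign. The chain rule, \eqref{pointwise} and \eqref{area} give the result.
\end{proof}

The next lemma supplies the compactness.

\begin{lemma}\label{compact}
Every uniformly bounded sequence in $\mathcal F$ has a subsequence $(f_j)$ such that $f=\limsup_j f_j\in\mathcal F$ satisfies
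\[
\gamma^n([f])\ge\lim_{j\to\infty}\gamma^n([f_j]).
\]
\end{lemma}

\begin{proof}
By \eqref{lip} and the Arzel\`a--Ascoli theorem, we can choose the subsequence so that $\varphi_{f_j}$ converges pointwise on $\mathfrak v^\perp$ to a function $\varphi$. Taking upper limits in
\[
\langle y,u\rangle+f_j(u)\le a(u)\varphi_{f_j}(y)
\]
gives $\varphi_f\le\varphi$. By \eqref{vol} and bounded convergence,
\[
\gamma^n([f])\ge\int_{\mathfrak v^\perp}\Psi(\varphi)\,d\gamma^{n-1}=\lim_{j\to\infty}\gamma^n([f_j]).\qedhere
\]
\end{proof}

\section{Gaussian Minkowski problem for $C$-pseudo-cones}

Given a nonzero finite Borel measure $\mu$ on $\Omega$, we consider the functional of \cite{SHX} on the whole class $\mathcal F$:
\[
I_\mu(f)=\gamma^n([f])\int_\Omega f\,d\mu .
\]

\begin{lemma}\label{max}
The functional $I_\mu$ attains a positive maximum on $\mathcal F$.
\end{lemma}

\begin{proof}
We have $I_\mu(1)>0$ by \eqref{vol}. Lemma \ref{wulff}(b) gives
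\[
I_\mu(f)\le\mu(\Omega)\,r\,\gamma^n(\{|x|\ge r\}),\qquad r=\|f\|.
\]
The right side is bounded in $r$ and tends to $0$ as $r\to\infty$. Hence $0<\sup I_\mu<\infty$, and a maximizing sequence is uniformly bounded. Choose a subsequence $(f_j)$ and $f=\limsup_j f_j$ as in Lemma \ref{compact}. Since $\mu$ is finite, Fatou's lemma gives $\int_\Omega f\,d\mu\ge\limsup_j\int_\Omega f_j\,d\mu$. Thus $I_\mu(f)\ge\lim_j I_\mu(f_j)=\sup I_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be a maximizer and let $K=[f]$. As $I_\mu(f)>0$, we have $f\not\equiv0$. By Lemma \ref{wulff}, $K$ is a $C$-pseudo-cone, $[\bar h_K]=K$ and $\bar h_K\ge f$. So the upper semicontinuous function $\bar h_K$ is a maximizer as well.

Let $g\in C_c(\Omega)$. By Lemma \ref{wulff}(c), $\bar h_K+tg\in\mathcal F$ for all small $t>0$. Maximality and Lemma \ref{var} give
\begin{align*}
0&\ge\lim_{t\to0^+}\frac{I_\mu(\bar h_K+tg)-I_\mu(\bar h_K)}{t}\\
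&=\gamma^n(K)\int_\Omega g\,d\mu-\int_\Omega\bar h_K\,d\mu\int_\Omega g\,dS_{\gamma^n}(K,\cdot).
\end{align*}
Replacing $g$ by $-g$ yields equality. Thus, with $c=\int_\Omega\bar h_K\,d\mu/\gamma^n(K)$, the finite Borel measures $\mu$ and $cS_{\gamma^n}(K,\cdot)$ give the same integral to every $g\in C_c(\Omega)$. They are therefore equal.
\end{proof}

\begin{remark}
We allow discontinuous functions, unlike \cite{SchR}, because $\bar h_K$ can be discontinuous on $\overline\Omega$. For example, let $C=\{x\in\mathbb R^3:x_3\ge(x_1^2+x_2^2)^{1/2}\}$ and $u_\theta=(\cos\theta,\sin\theta,-1)/\sqrt2$, and let $K=\{x\in C:\langle x,u_0\rangle\le-1\}$. Then $\bar h_K(u_0)=1$. For $0<\theta<2\pi$, however, $K$ contains a multiple of $(\cos\theta,\sin\theta,1)$, so $\bar h_K(u_\theta)=0$.
\end{remark}

\section{Gaussian log-Minkowski problem for $C$-pseudo-cones}

Here we use the second functional of \cite{SHX},
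\[
L_\mu(f)=\gamma^n([f])\exp\int_\Omega\log f\,d\mu,\qquad f\in\mathcal F,
\]
with the conventions $\log0=-\infty$ and $\exp(-\infty)=0$.

\begin{proof}[Proof of Theorem \ref{log}]
We have $L_\mu(1)>0$ and $L_\mu(f)\le r^{\mu(\Omega)}\gamma^n(\{|x|\ge r\})$ for $r=\|f\|$. So $0<\sup L_\mu<\infty$, and a maximizing sequence is again uniformly bounded. Lemma \ref{compact} and Fatou's lemma, now applied to the functions $\log f_j$, which are uniformly bounded above, produce a maximizer $f\not\equiv0$. By Lemma \ref{wulff}, $K=[f]$ is a $C$-pseudo-cone and $\bar h_K$ is also a maximizer. In particular, $\log\bar h_K$ is $\mu$-integrable.

Let $g\in C_c(\Omega)$. Since $\bar h_K$ has a positive lower bound on the support of $g$, we may differentiate $\int_\Omega\log(\bar h_K\pm tg)\,d\mu$ under the integral sign. Both right derivatives of $\log L_\mu(\bar h_K\pm tg)$ at $t=0$ are nonpositive, so Lemma \ref{var} gives
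\[
\int_\Omega\frac{g}{\bar h_K}\,d\mu=\frac1{\gamma^n(K)}\int_\Omega g\,dS_{\gamma^n}(K,\cdot).
\]
Hence the locally finite Borel measures $\bar h_K^{-1}\mu$ and $S_{\gamma^n}(K,\cdot)/\gamma^n(K)$ on $\Omega$ coincide. Multiplying by $\bar h_K$ completes the proof.
\end{proof}

\end{document}
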